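# A short proof of the Butucea–Taupin risk bound for regression with errors in variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butucea and Taupin bounded the quadratic risk of a deconvolution least squares estimator by the squared bias plus the variance of its score. We give a short proof, in every dimension, using two elementary lemmas and one deterministic inequality. Their theorem is false as printed. We prove both of its conclusions, for the same estimator and with the same rate, under three provisos, and we show that none of the three can be dropped.

## 1. Statement

### Setting

We observe $n$ independent copies of
$$Y=f_{\theta^0}(X)+\xi,\qquad Z=X+\varepsilon .$$
Here $X,\xi,\varepsilon$ are independent, $E\xi=0$, $X$ has an unknown density $g$, and $\varepsilon$ has a known density $p_\varepsilon$. Write $\psi^*(t)=\int e^{itx}\psi(x)\,dx$, and write $P_n$ for the sample mean. The symbols $\partial$ and $\nabla$ refer to $\theta$. Positive constants $c,C$ do not depend on $n$.

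Let $K$ be a real kernel with $K^*$ supported in $[-a,a]$ and $|1-K^*(t)|\le \mathbf 1_{|t|\ge1}$. Let $C_n\to\infty$ and $k_n(t)=K^*(t/C_n)$. The deconvolution kernel $L_n$ is defined by $L_n^*=k_n/p_\varepsilon^*$. For real $\psi\in L^1$, put
$$T\psi(z)=\int\psi(x)L_n(x-z)\,dx=\frac1{2\pi}\int \overline{\psi^*(t)}\,\frac{k_n(t)}{p_\varepsilon^*(t)}\,e^{itz}\,dt. \tag{1}$$

Fix an integrable weight $w\ge0$, and set $U_1=-2Y$ and $U_2=1$. The estimator $\hat\theta$ is any measurable minimizer over $\Theta$ of
$$S_n(\theta)=\sum_{k=1}^2P_n\big[U_k\,T(wf_\theta^k)(Z)\big].$$
This is the criterion of [BT] with a term that does not depend on $\theta$ removed.

We assume throughout:

* **(H1)** $\Theta\subset\mathbb R^d$ is compact and convex, $\theta^0$ is an interior point, and $\theta\mapsto f_\theta(x)$ is $C^3$.
* **(H2)** $p_\varepsilon\in L^2$, and $p_\varepsilon^*$ has no zero.
* **(H3)** $EY^4<\infty$, and $g$, $f_{\theta^0}g$, $f_{\theta^0}^2g$ belong to $L^2$.
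* **(H4)** $E[w(f_\theta-f_{\theta^0})^2(X)]>0$ for $\theta\ne\theta^0$, and $E[w\nabla f_{\theta^0}\nabla f_{\theta^0}^{\top}(X)]$ is positive definite.

These are hypotheses of [BT], including three that their proof uses without listing. It uses $g\in L^2$ to obtain their (8.5), $Ef_{\theta^0}^4(X)<\infty$ to obtain their (8.8), and segments in $\Theta$ for the mean value theorem in their §8.1. Section 4 explains how to dispense with convexity.

Suppressing $n$ in the notation, define
$$b(\psi)=\min_{q=1,2}\|\psi^*(k_n-1)\|_q,\qquad N_q(\psi)=\|\psi^*k_n/p_\varepsilon^*\|_q,\qquad v(\psi)=\min_{q=1,2}N_q(\psi).$$
Let
$$\mathcal F_m=\{\partial^\alpha(wf_\theta^k):\ k=1,2,\ |\alpha|\le m,\ \theta\in\Theta\}.$$
With $\psi_{jk}=\partial_j(wf_\theta^k)|_{\theta=\theta^0}$, the rate is
$$\varphi_n^2=\sum_{j=1}^d\sum_{k=1}^2\Big(b(\psi_{jk})^2+\frac{v(\psi_{jk})^2}{n}\Big).$$

This is at most the rate in [BT], because we minimize over $q$ term by term. The statement in [BT] squares the squared bias a second time. That is a misprint: compare their Remark 3.2 and Table 1, and the correct formula in [MT].

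### Previous results

The main theorem of Butucea and Taupin [BT, Theorem 3.1] uses the condition
$$b(\psi)^2+v(\psi)^2/n\to0. \tag{2}$$
It asserts:

1. If $w$ and the members of $\mathcal F_1$ satisfy (2), then $E|\hat\theta-\theta^0|^2\to0$.
2. If the members of $\mathcal F_3$ also satisfy (2), then $E|\hat\theta-\theta^0|^2=O(\varphi_n^2)$.

This followed Taupin's estimator [T], whose rate is not explicit. Martin-Magniette and Taupin [MT] give an analogue for hazard models. Dedecker, Samson and Taupin [DST] give one for autoregression. I know of no simpler proof than the original, and of no published correction.

The original proof makes separate bias and variance calculations for the criterion and the score. It obtains consistency from a modulus of continuity. It then expands the score equation, inverts a random Hessian, and treats the exceptional event with Rosenthal's inequality.

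### What is proved here

For a given $m$, put
$$\beta_n=\sup_{\mathcal F_m}b,\qquad \sigma_n=n^{-1/2}\sup_{\mathcal F_m}v,\qquad \tau_n=n^{-1/2}\sup_{\mathcal F_m}N_1,\qquad \gamma_n=C_n^2/n.$$
The uniform version of "$\psi\in L^1$ satisfies (2)" is:

* **(Unif$_m$)** $\mathcal F_m$ is bounded in $L^1$, and $\beta_n+\sigma_n\to0$.

**Theorem 1.**

1. *Under* (Unif$_1$), *if $\gamma_n\sigma_n^4\to0$, then $E|\hat\theta-\theta^0|^2\to0$.*
2. *Under* (Unif$_3$), *for all large $n$,*
$$E|\hat\theta-\theta^0|^2\le C\big(\varphi_n^2+e^{-c/\sigma_n^2}+\gamma_n\sigma_n^4\big). \tag{3}$$
*If also $\gamma_n\sigma_n^4\to0$, then $|\hat\theta-\theta^0|=O_P(\varphi_n)$.*

*If $\tau_n\to0$, both parts also hold with $(\sigma_n,\gamma_n)$ replaced by $(\tau_n,1/n)$.*

The condition $\gamma_n\sigma_n^4\to0$ is automatic when $C_n=O(\sqrt n)$.

**Corollary 2.** *Under* (Unif$_3$), *we have $E|\hat\theta-\theta^0|^2=O(\varphi_n^2)$ in each of the following cases:*

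* *(a) $C_n=O(\sqrt n)$ and $\sigma_n^2=O(\varphi_n)$.*
* *(b) $C_n$ is arbitrary and $\tau_n^2\log(1/\varphi_n)\to0$. This holds whenever $\tau_n^2=o(1/\log n)$.*

The three provisos on the printed theorem are therefore the following.

* Condition (2) must hold uniformly in $\theta$.
* For the rate in mean square, the variance in (2) must not tend to zero arbitrarily slowly.
* If (2) is verified only with $q=2$, the cutoff $C_n$ must not grow arbitrarily fast.

Section 3 gives a counterexample for each, so the printed statement cannot be proved verbatim. The first two correspond to gaps in [BT]. Their §8.1 passes from a bound at each $\theta$ to a bound on a supremum. Step (iv) of their §8.2 takes the Hessian error to be $O(\varphi_n)$, although (2) gives only $o(1)$.

Case (a) covers the smoothness classes behind Table 1 of [BT], with constants uniform in $\theta$, at the cutoffs chosen there. This is checked in Section 4.

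The proof below needs no preliminary consistency step, score equation, matrix inversion or Rosenthal inequality. Beyond basic analysis, it uses two textbook facts about independent random signs $e_i$ that are independent of the data.

* **Symmetrization** [VW, Lemma 2.3.1]. For convex nondecreasing $\Phi$,
$$E\Phi\big(\sup_\theta|(P_n-E)H_\theta|\big)\le E\Phi\big(2\sup_\theta|P_n[eH_\theta]|\big).$$
* **Khintchine's inequality.** For real $a_i$ and $r\ge2$, $\ \|\sum e_ia_i\|_{L^r}\le (r\sum a_i^2)^{1/2}$.

The first two estimates of Lemma 3 are those of [BT], reproved here. Comparing the criterion at $\hat\theta$ and at $\theta^0$ is standard [VW, §3.2]. So is bounding a supremum by a Sobolev norm; see, for example, [Y].

## 2. Proof

Assume (Unif$_m$), with $m=1$ or $m=3$. Put
$$S(\theta)=\sum_{k=1}^2E[U_k\,(wf_\theta^k)(X)],\qquad \Delta=S_n-S,\qquad \delta=\operatorname{diam}\Theta.$$
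Below, $U$ is either $U_1$ or $U_2$. By (H3), the functions
$$G(x)=E[U\mid X=x]\,g(x),\qquad J(x)=E[U^2\mid X=x]\,g(x)$$
lie in $L^1\cap L^2$.

### Three routine facts

*The functions $S$ and $S_n$ are $C^m$ and can be differentiated under the integral sign.* Fix one $n$ with $\beta_n<\infty$. For $\psi\in\mathcal F_m$, the transforms $\psi^*$ are uniformly bounded. Outside $[-aC_n,aC_n]$, each has $L^1$ or $L^2$ norm at most $\beta_n$. Hence $\mathcal F_m$ is bounded in $L^2$, and pointwise continuity in $\theta$ implies weak continuity in $L^2$. Pair with the $L^2$ functions $G$ and $L_n(\cdot-Z_i)$, and apply Fubini's theorem along segments.

*There is $\kappa>0$ such that*
$$S(\theta)-S(\theta^0)=E[w(f_\theta-f_{\theta^0})^2(X)]\ge\kappa|\theta-\theta^0|^2\qquad(\theta\in\Theta). \tag{4}$$
Otherwise the ratio of the left side to $|\theta-\theta^0|^2$ tends to zero along a sequence. By compactness, continuity and (H4), that sequence tends to $\theta^0$. Along a subsequence, its directions tend to a unit vector $u$. Fatou's lemma gives $E[w(u\cdot\nabla f_{\theta^0})^2(X)]=0$, contradicting (H4).

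*For large $n$, both $\varphi_n^2$ and $\sigma_n^2$ are at least $c/n$.* Indeed, $\psi_{11}\neq0$ by (H4), $|p_\varepsilon^*|\le1$, and $k_n=1$ on $(-C_n,C_n)$.

### Estimates for one function

**Lemma 3.** *There are a constant $A$ and random variables $D_1,D_2\ge0$, with $ED_1^2\le A/n$ and $ED_2^2\le AC_n^2/n$, such that for all real $\psi\in L^1\cap L^2$ and $q=1,2$,*
$$\begin{aligned}
\big|E[U\,T\psi(Z)]-E[U\psi(X)]\big|&\le A\,b(\psi),\\
E[U^2\,T\psi(Z)^2]&\le A\,N_q(\psi)^2,\\
P_n[U^2\,T\psi(Z)^2]&\le (A+D_q)\,N_q(\psi)^2 .
\end{aligned}$$

*Proof.* We have $E[Ue^{itZ}]=G^*(t)p_\varepsilon^*(t)$. By (1) and Parseval's identity, the first difference equals $(2\pi)^{-1}\int\overline{\psi^*}(k_n-1)G^*$. Since $G^*\in L^\infty\cap L^2$, Hölder's inequality gives the first bound.

Put $h=T\psi$. By (1), $\|h\|_\infty\le N_1(\psi)$ and $\|h\|_2\le N_2(\psi)$. Also $E[U^2h(Z)^2]=\int h^2\,(J\star p_\varepsilon)$, and the convolution $J\star p_\varepsilon$ lies in $L^1\cap L^\infty$. This gives the second bound.

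For the third, take $A\ge EU^2$ and
$$D_1=|(P_n-E)U^2|,\qquad D_2=\int_{|t|\le2aC_n}\big|(P_n-E)[U^2e^{itZ}]\big|\,dt .$$
The moment bounds follow from $E|(P_n-E)[U^2e^{itZ}]|^2\le EU^4/n$. The case $q=1$ is immediate. For $q=2$, the transform of $h^2$ is supported in $[-2aC_n,2aC_n]$ and bounded by $\|h\|_2^2$. Fourier inversion therefore gives $|(P_n-E)[U^2h(Z)^2]|\le D_2\|h\|_2^2$. ∎

### A uniform estimate

**Lemma 4.** *Let $|\alpha|\le m-1$ and $\eta>0$. There are $c,C>0$ such that, for large $n$,*
$$E\Big(\sup_\Theta|\partial^\alpha\Delta|-\eta\Big)_+^2\le C\big(e^{-c/\sigma_n^2}+\gamma_n\sigma_n^4\big).$$
*If $\tau_n\to0$, the same holds with $(\tau_n,1/n)$ in place of $(\sigma_n,\gamma_n)$.*

*Proof.* By Lemma 3, $\sup_\Theta|E\,\partial^\alpha\Delta|\le2A\beta_n\to0$. Since $\eta$ is arbitrary, it suffices to treat separately the two centered terms $k=1,2$ of $\partial^\alpha\Delta$. By symmetrization, it then suffices to bound $E(\sup|R|-\eta)_+^2$, where
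$$R(\theta)=2P_n\big[e\,U_k\,T\partial^\alpha(wf_\theta^k)(Z)\big].$$

Let $\mu$ be the uniform probability on $\Theta$. Average the identity
$$R(\theta)=R(y)-\int_0^1\nabla R(\theta+s(y-\theta))\cdot(y-\theta)\,ds$$
over $y\sim\mu$. The law of $\theta+s(y-\theta)$ is at most $s^{-d}\mu$, and $\int_0^1s^{-d/r}ds\le2$ for $r\ge2d$. For such $r$ we get
$$\sup|R|\le\|R\|_{L^r(\mu)}+2\delta\sum_j\|\partial_jR\|_{L^r(\mu)} .$$

Condition on the data, write $E_e$ for expectation over the signs, and put $D=D_1+D_2$. By Khintchine's inequality and Lemma 3, each $R(\theta)$ and each $\partial_jR(\theta)$ has conditional $L^r$ norm at most $2\sigma_n\sqrt{r(A+D)}$. Minkowski's inequality and Fubini's theorem now give
$$E_e\sup|R|^r\le\big(Br(1+D)\sigma_n^2\big)^{r/2},$$
with $B$ independent of $r$ and $n$. After enlarging $B$, Jensen's inequality extends this to all $r\ge2$.

For $x\ge0$ and $r\ge2$ we have $(x-\eta)_+^2\le\eta^2(x/\eta)^r$. Hence
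$$E_e(\sup|R|-\eta)_+^2\le\eta^2\big(Br(1+D)\sigma_n^2/\eta^2\big)^{r/2}. \tag{5}$$

If $D\le1$, take $r=\eta^2/(8B\sigma_n^2)$, which exceeds $2$ for large $n$. The right side of (5) is then at most $\eta^22^{-r}$. If $D>1$, take $r=4$. The right side is then at most $CD^2\sigma_n^4$. Since $ED^2\le C\gamma_n$, taking expectations proves the bound.

For the version with $\tau_n$, use only $q=1$ and take $D=D_1$. ∎

### Proof of Theorem 1

Put $u=\hat\theta-\theta^0$. Since $S_n(\hat\theta)\le S_n(\theta^0)$, inequality (4) gives
$$\kappa|u|^2\le\Delta(\theta^0)-\Delta(\hat\theta). \tag{6}$$

*Part 1.* The right side of (6) is at most $2\eta+2(\sup|\Delta|-\eta)_+$. By Lemma 4, $\limsup E|u|^2\le2\eta/\kappa$ for every $\eta>0$.

*Part 2.* Let
$$W=\sum_{j,l=1}^d\Big(\sup_\Theta|\partial_j\partial_l\Delta|-\kappa/d^2\Big)_+ .$$
By Taylor's formula, the right side of (6) is at most $|\nabla\Delta(\theta^0)|\,|u|+\tfrac12(\kappa+W)|u|^2$. Thus, for every sample,
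$$\boxed{\ \kappa|u|\le2|\nabla\Delta(\theta^0)|+W|u|\ } \tag{7}$$
Lemma 3 gives $E|\nabla\Delta(\theta^0)|^2\le C\varphi_n^2$. Lemma 4 gives $EW^2\le C(e^{-c/\sigma_n^2}+\gamma_n\sigma_n^4)$. Bound $W|u|$ by $\delta W$, square, and take expectations. This proves (3).

If $\gamma_n\sigma_n^4\to0$, then $W\le\kappa/2$ with probability tending to one. On that event, (7) gives $|u|\le4|\nabla\Delta(\theta^0)|/\kappa$. Hence $|u|=O_P(\varphi_n)$.

The version with $\tau_n$ follows in the same way from the second form of Lemma 4. ∎

### Proof of Corollary 2

In case (a), both remainder terms in (3) are $O(\sigma_n^4)=O(\varphi_n^2)$.

In case (b), $\tau_n\to0$ because $\varphi_n\to0$. Eventually $e^{-c/\tau_n^2}\le\varphi_n^2$. The bound $\varphi_n^2\ge c/n$ gives both $\tau_n^4/n=O(\varphi_n^2)$ and $\log(1/\varphi_n)=O(\log n)$. ∎

## 3. The provisos cannot be dropped

This section is not needed for the proof above.

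**Proposition 5.** *Each of the following occurs in a model that satisfies* (H1)–(H4) *and all printed hypotheses of* [BT, Theorem 3.1], *and in which $\varphi_n^2\asymp1/n$.*

* *(i) $d=1$, $C_n=O(\sqrt n)$, and $\hat\theta$ is inconsistent.*
* *(ii) For any prescribed $\omega_n\to\infty$: $d=1$, $C_n=O(\sqrt n)$,* (Unif$_3$) *holds, and $\tau_n^2=o(\omega_n/\log n)$. Yet $E|\hat\theta-\theta^0|^2\ge n^{-o(1)}$ along a subsequence.*
* *(iii) $d=8$,* (Unif$_3$) *holds with $\sigma_n^2=O(1/n)$, and $\hat\theta$ is inconsistent.*

By (ii), the threshold $1/\log n$ in Corollary 2(b) is sharp. I do not claim that the threshold $\sqrt n$ for $C_n$ is sharp.

*Proof.* Take $X$ and $\xi$ standard normal, $p_\varepsilon^*(t)=(1+t^2)^{-1}$, $K^*=\mathbf 1_{[-1,1]}$, $\Theta=[-1,1]^d$ and $\theta^0=0$. Let $w>0$ be a Schwartz function whose spectrum (the support of $w^*$) lies in $[-1,1]$. For example, square a nonzero real Schwartz function with spectrum in $[-\frac12,\frac12]$, and convolve with a Gaussian. If $\psi$ has spectrum in $[-C_n,C_n]$, then $T\psi=\psi-\psi''$.

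In each example, $f_0=0$, and $f_\theta$ and its first three $\theta$-derivatives are uniformly bounded. So all moment and integrability hypotheses of [BT] hold. The functions $\psi_{jk}$ will have compact spectrum. Thus the bias eventually vanishes, and both $\varphi_n^2$ and the rate printed in [BT] are of order $1/n$.

**Construction for (i) and (ii).** Choose smooth bumps $0\le\chi_l\le1$ with disjoint supports in $(\frac12,1)$, and points $t_l$ with $\chi_l(t_l)=1$. Let $M_l\ge1$ be an increasing sequence bounding the $C^3$ norms of $\chi_l$ and $\chi_l^2$. Choose integers $n_l\ge3$ growing so fast that, with $\lambda_l=\sqrt{n_l}$,
$$\lambda_l\ge2^lM_l,\qquad \lambda_{l+1}>3\lambda_l+1,\qquad \min(\omega_n,\log n)\ge l^2M_l^2\quad\text{for all } n\ge n_l .$$
In (i), take $\omega_n=\log n$ and $s_l=1$. In (ii), take $s_l^2=l/\log n_l\le1$. Set
$$f_\theta(x)=\theta+\sum_l\chi_l(\theta)\frac{s_l}{\lambda_l}\cos\lambda_lx,\qquad C_n=3\lambda_l\quad\text{for } n_l\le n<n_{l+1}.$$

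The series converges in $C^3(\Theta)$, uniformly in $x$. Condition (H4) holds because $f_\theta\not\equiv0$ for $\theta\ne0$ and $\partial f_0=1$. Every member of $\mathcal F_3$ has the form
$$w(x)\,(c_0+c_1\cos\lambda_jx+c_2\cos2\lambda_jx),\qquad |c_0|\le C,\quad |c_1|+|c_2|\le CM_js_j/\lambda_j .$$
It has compact spectrum, so it satisfies (2).

Let $n_l\le n<n_{l+1}$. The cutoff keeps the oscillating terms entirely if $j\le l$, and removes them entirely if $j>l$. Hence
$$\beta_n\le C2^{-l},\qquad \tau_n^2\le C\max_{j\le l}M_j^2s_j^2n_j/n .$$
In (ii), this gives $\tau_n^2\le ClM_l^2/\log n$, which is both $o(1)$ and $o(\omega_n/\log n)$.

**Lower bound for (i) and (ii).** Take $n=n_l$. For $|\theta|\le\frac12$ we have $f_\theta=\theta$, so
$$S_n(\theta)\ge-\|Tw\|_\infty(1+P_n|\xi|).$$
By Chebyshev's inequality, the right side is at least $-3\|w-w''\|_\infty$, except with probability at most $1/n$.

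Given $Z_1,\dots,Z_n$, the variable $S_n(t_l)$ is Gaussian, with mean and variance
$$\nu=P_n[T(wf_{t_l}^2)(Z)],\qquad V=\frac4nP_n[T(wf_{t_l})(Z)^2].$$
We have $E\nu=E[wf_{t_l}^2(X)]=O(1)$. Also $\operatorname{Var}\nu=O(1)$, since $\|T(wf_{t_l}^2)\|_\infty=O(\sqrt n)$.

Uniformly in $z$,
$$T(wf_{t_l})(z)=s_l\lambda_l\,w(z)\cos\lambda_lz+O(1),$$
and $s_l\lambda_l\to\infty$. By Chebyshev's inequality and the Riemann–Lebesgue lemma, $V/s_l^2\to2E[w(Z)^2]>0$ in probability.

So for large $l$, with probability at least $\frac12$, we have $\nu\le C$ and $V\ge cs_l^2$. The lower bound for Gaussian tails then gives
$$P\big(S_n(t_l)<-3\|w-w''\|_\infty\big)\ge ce^{-C/s_l^2}.$$
Therefore
$$P(|\hat\theta|>\tfrac12)\ge ce^{-C/s_l^2}-1/n_l .$$
In (i), this is bounded away from zero. In (ii), it equals $cn_l^{-C/l}-1/n_l=n_l^{-o(1)}$.

**Construction for (iii).** Choose disjoint cubes $Q_j\subset(\frac12,1)^8$ with sides of order $j^{-1/7}$. They fit: the cubes with $2^l\le j<2^{l+1}$ can share one slab of thickness $c2^{-l/7}$, and these thicknesses are summable. Let $\chi_j$ be a fixed smooth bump rescaled to $Q_j$, equal to $1$ at its center $t_j$. The $C^3$ norms of $\chi_j$ and $\chi_j^2$ are $O(j^{3/7})$.

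Since $\sum1/j=\infty$, there are intervals $I_j=[x_j,x_j+1/j]$ covering each real number infinitely often. Take $\phi\in C_c^\infty$ with $\phi''=-1$ on $[0,1]$, and put
$$u_j(x)=\frac{\log j}{j^2}\,\phi(j(x-x_j)),\qquad f_\theta(x)=\sum_{l=1}^8\theta_l\cos lx+\sum_j\chi_j(\theta)u_j(x).$$

The series converges in $C^3(\Theta)$, uniformly in $x$. Condition (H4) holds because the cosines are linearly independent and each $u_j$ has compact support. The Sobolev norms satisfy $\|u_j\|_{H^2}=O(j^{-1/2}\log j)$, and $3/7<1/2$. So $\mathcal F_3$ is bounded in $L^1\cap H^2$. For every choice of $C_n\to\infty$, it follows that $\beta_n=O(C_n^{-2})$ and $\sigma_n^2=O(1/n)$.

**Inconsistency in (iii).** Fix $n$ and let the cutoff tend to infinity. Then $S_n(t_j)$ tends to the value obtained with $T\psi=\psi-\psi''$. For a fixed sample, as $j\to\infty$, that value is
$$2P_n\big[w(Z)\,(Y-f_{t_j}(Z))\,u_j''(Z)\big]+O(1).$$

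The $Z_i$ are almost surely distinct. Let $j\to\infty$ through indices with $Z_1\in I_j$. Eventually only the first observation contributes to this sample mean, and $u_j''(Z_1)=-\log j$. Since $|f_{t_j}|\le8+o(1)$, the value tends to $-\infty$ on the event $\{Y_1>9\}$.

On $Q=[-\frac12,\frac12]^8$, the criterion does not depend on the cutoff once the cutoff exceeds $17$. So almost surely on $\{Y_1>9\}$, no minimizer lies in $Q$ for all sufficiently large cutoffs. We can therefore choose a deterministic $C_n\ge n$ with
$$P(\hat\theta\notin Q)\ge\tfrac12P(\xi>9).\qquad∎$$

## 4. Remarks on scope

**The smoothness classes of [BT].** Suppose their two-sided Fourier decay condition (R$_1$) holds on $\mathcal F_3$ with common exponents and constants. Then $|\psi^*|\le C|\psi_{11}^*|$ outside a fixed interval, for every $\psi\in\mathcal F_3$. Under (Unif$_3$), this gives $v(\psi)\le C(1+v(\psi_{11}))$, and hence $\sigma_n=O(\varphi_n)$. The cutoffs selected in [BT, §8.2] are all $O(\sqrt n)$. So Corollary 2(a) gives the risk bound from which their Table 1 is computed.

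**Nonconvex $\Theta$.** Suppose the smoothness assumption and (Unif$_m$) hold on a neighborhood of the compact set $\Theta$. Cover $\Theta$ by finitely many closed balls in that neighborhood, including one of radius $\rho$ centered at $\theta^0$. Lemma 4 holds on each ball. For $|u|\le\rho$, the proof is unchanged. For $|u|>\rho$, bound the right side of (6) by $2\rho^{-2}|u|^2\sup|\Delta|$. Then (7) holds after adding $(4\rho^{-2}\sup|\Delta|-\kappa)_+$ to $W$.

**Weights depending on $\theta$.** The extension in [BT, Theorem 6.1] uses a smooth weight $w_\theta$ and adds a term $k=0$ with $U_0=Y^2-\operatorname{Var}\xi$. Include this term in $S_n$, $S$, $\mathcal F_m$ and $\varphi_n$. Assume that $(f_{\theta^0}^4g)\star p_\varepsilon$ is bounded, as [BT] do to obtain their (8.7). If $EY^8<\infty$, the proof of Theorem 1 applies unchanged. If only $EY^4<\infty$, take $D=D_1$ and $r=2$ in (5), and use $ED_1\le2EU^2$. This gives the bound $C(\varphi_n^2+\tau_n^2)$.
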